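\documentclass[12pt,reqno]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb,amsmath,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\a{\alpha}
\def\b{\beta}
\def\d{\delta}
\def\ve{\varepsilon}
\def\BZ{\mathbb Z}
\def\BQ{\mathbb Q}
\def\BE{\mathbb E}
\def\LG{\mathrm{LG}}
\def\sP{\#\mathrm{P}}
\def\tP{\widetilde P}
\def\hate{\hat e}
\def\br{\bar r}
\def\bs{\bar s}
\def\tI{\mathsf I}
\def\tE{\mathsf E}
\def\tT{\mathsf T}
\def\tM{\mathsf M}
\def\tX{\mathsf X}

\begin{document}

\title[]{The Links--Gould polynomial is hard wherever it is not classical}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\em Key words and phrases:} Links--Gould invariant, Alexander polynomial, computational complexity, alternating knots.}

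\begin{abstract}
Starting from the determinant formula of Harper and Kohli, we determine the complexity of evaluating the Links--Gould polynomial at every algebraic point. The evaluation takes polynomial time on the four curves where the invariant is trivial or is given by the Alexander polynomial. Everywhere else it is $\sP$-hard, even for alternating knots.
\end{abstract}
\maketitle

{\footnotesize
\tableofcontents
}

\section{Introduction}

The Links--Gould polynomial $\LG(L;t_0,t_1)\in\BZ[t_0^{\pm1},t_1^{\pm1}]$ is the quantum invariant of oriented links attached to the four-dimensional representations of $U_q\mathfrak{gl}(2|1)$ \cite{LinksGould,DWKL}. Along four curves it reduces to classical invariants \cite{Ishii06,DWIL,Kohli,KPM}. If $L$ has $\mu$ components and $\Delta_L$ is its Alexander polynomial in Conway's normalization, then
\begin{equation}\label{eq.classical}
\begin{gathered}
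\LG(L;t,t^{-1})=\Delta_L(t)^2,\qquad \LG(L;t,-t^{-1})=\Delta_L(t^2),\\
\LG(L;1,t)=\LG(L;t,1)=\begin{cases}1&\text{if }\mu=1,\\0&\text{if }\mu\ge2.\end{cases}
\end{gathered}
\end{equation}
All these values can be computed from a diagram in polynomial time. One may ask whether there are any others of this kind.

For the Jones polynomial the corresponding question was answered by Jaeger, Vertigan and Welsh \cite{JVW,Vertigan}. Evaluation is $\sP$-hard except at eight roots of unity, where one finds classical invariants such as the determinant and the Arf invariant. The HOMFLY and Kauffman polynomials also have isolated exceptional points, besides exceptional curves \cite{Welsh}, and Kuperberg \cite{Kuperberg} studied the hardness of approximating the Jones polynomial. For $\LG$, Ishii and Kanenobu \cite{IK} showed that the restriction to the line $t_0=t_1$ is a specialization of the Kauffman polynomial. So on that line, and for the polynomial as a whole, hardness is a question about the Kauffman polynomial. Away from that line and from the curves \eqref{eq.classical}, the complexity of evaluating $\LG$ has to our knowledge remained open. We settle it at every point.

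\begin{theorem}\label{thm.main}
Let $t_0,t_1$ be non-zero algebraic numbers. If
\begin{equation}\label{eq.curves}
(1-t_0)(1-t_1)(1-t_0t_1)(1+t_0t_1)=0,
\end{equation}
then $\LG(L;t_0,t_1)$ can be computed from a diagram of $L$ in polynomial time. Otherwise computing it is $\sP$-hard, even for alternating diagrams of knots.
\end{theorem}

In particular there are no isolated exceptional points, not even among the roots of unity. For example, on the curve $t_0t_1=e^{2\pi i/3}$ the polynomial $\LG$ is the $\mathrm{ADO}_3$ invariant up to a change of variable \cite{GHKKST}. This invariant is therefore hard at all points of the curve except the two where $t_0=1$ or $t_1=1$.

The two Alexander curves behave very differently under perturbation. Around the first one there is an expansion whose terms take polynomial time, like the invariants of Bar-Natan and van der Veen \cite{BNV}. Around the second one the first correction is already hard.

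\begin{theorem}\label{thm.jets}
\textup{(i)} For each fixed $k$, the polynomial $\LG(L)$ can be computed modulo $(1-t_0t_1)^{k+1}$ in polynomial time.

\textup{(ii)} Let $t_0\notin\{0,1,-1\}$ be algebraic. Computing $\partial\LG/\partial t_1$ at $(t_0,-t_0^{-1})$ is $\sP$-hard, even for alternating diagrams of knots.
\end{theorem}

Part (i) follows directly from the work of Harper and Kohli \cite{HK}, and we include it for contrast. Finally, tensor network methods evaluate Reshetikhin--Turaev invariants of a diagram with $c$ crossings in time $2^{O(\sqrt c)}$; see \cite{Maria}, and \cite{GL} for computations of $\LG$ and its relatives. This order of growth is optimal.

\begin{theorem}\label{thm.eth}
Assume the counting exponential time hypothesis. At no algebraic point where \eqref{eq.curves} fails can $\LG$ be evaluated on link diagrams with $c$ crossings in time $2^{o(\sqrt c)}$.
\end{theorem}

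Our starting point is the idea of \cite{HK}, which extends the free-fermion model of Kauffman and Saleur \cite{KS}. One takes two Alexander determinants, with separate variables at each crossing, and couples them by a linear map which acts crossing by crossing. The result is $\LG$. Chrisman, Harper, Kohli and Tahar \cite{CHKT} have since rewritten it as a mixed discriminant. Mixed discriminants are hard in general, but this says nothing about those which come from links at a fixed point $(t_0,t_1)$.

We measure the effect of the coupling on one family of links. Let $\Lambda_n$ be the boundary of a flat annulus together with $n\ge2$ small circles around the annulus. Its Alexander polynomial vanishes, whereas the coupled determinants give
\begin{equation}\label{eq.kappa}
\LG(\Lambda_n)=\kappa_n:=(-1)^{n+1}(t_0t_1)^{-n}(1-t_0)(1-t_1)(1+t_0t_1)(1-t_0t_1)^{2n-2}.
\end{equation}
The zeros of $\kappa_n$ are exactly the four curves \eqref{eq.curves}. Wherever $\kappa_n\ne0$, a single band can hold together many components which would otherwise fall apart. We use this to count Hamiltonian cycles and perfect matchings. The passage from twisted bands to cut bands is an interpolation argument in the tradition of \cite{Valiant,JVW}.

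We do not consider approximate evaluation, nor the derivatives of $\LG$ across the lines $t_0=1$ and $t_1=1$.

\subsection*{Conventions}
Throughout,
\[
q=t_0t_1,\qquad r=1-t_0,\qquad s=1-t_1,\qquad \br=1-t_0^{-1},\qquad \bs=1-t_1^{-1}.
\]
We use the following identities without comment:
\begin{gather*}
q\br=rs-r,\qquad q\bs=rs-s,\qquad q\br\bs=rs,\qquad 1-q^{-1}=\br+\bs-\br\bs,\\
r\bs=(r-1)\br\bs,\qquad \br s=(s-1)\br\bs .
\end{gather*}
The point $(t_0,t_1)$ is fixed and is not part of the input, and all arithmetic is exact in the number field $F=\BQ(t_0,t_1)$. Hardness refers to polynomial-time Turing reductions.

\subsection*{Structure of the Paper}
Section~\ref{sec.formula} recalls the determinant formula and treats the tractable cases. In Section~\ref{sec.band} we derive two local relations from it and prove \eqref{eq.kappa}. Section~\ref{sec.interpolation} contains the interpolation lemma and the reduction to alternating knots. Theorems~\ref{thm.main} and~\ref{thm.jets} are proved in Section~\ref{sec.hamilton}, and Theorem~\ref{thm.eth} in Section~\ref{sec.matchings}.

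\section{The determinant formula and the tractable cases}\label{sec.formula}

\subsection{The formula}
Let $D$ be a connected oriented link diagram with crossings $j=1,\dots,c$ of signs $\ve_j$, where $c\ge1$. At the crossing $j$, let $o_j,u_j$ be the incoming edges of the over-strand and of the under-strand, and let $o'_j,u'_j$ be the outgoing ones. Take indeterminates $x_j,y_j$ and put $\xi_j=1-x_j$, $\eta_j=1-y_j$.

We describe two matrices indexed by the edges through linear equations, one equation for each edge. The rows of $T^a$ are the right-hand sides of
\begin{equation}\label{eq.a}
o'_j=o_j,\qquad u'_j=x_j\,u_j+\xi_j\,o_j,
\end{equation}
and the columns of $T^b$ are the right-hand sides of
\begin{equation}\label{eq.b}
u_j=u'_j,\qquad o_j=y_j\,o'_j+\eta_j\,u'_j .
\end{equation}
Choose an edge $\hate$. Let $P$ and $\tP$ be the determinants of $1-T^a$ and $1-T^b$ with the row and column of $\hate$ deleted. Since $x_j$ occurs in only one row and $y_j$ in only one column, $P\tP$ has degree at most one in each variable.

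The \emph{coupling} $\BE$ is the linear map on such polynomials which is multiplicative over distinct crossings and sends $1,x_j,y_j,x_jy_j$ to $1,t_0^{\ve_j},t_1^{\ve_j},1$. At a positive crossing its values on products are
\begin{equation}\label{eq.table}
\begin{array}{c|ccc}
 &1&y&\eta\\\hline
1&1&t_1&s\\
x&t_0&1&-r\\
\xi&r&-s&r+s
\end{array}
\end{equation}
At a negative crossing one replaces $t_0,t_1,r,s$ by $t_0^{-1},t_1^{-1},\br,\bs$.

\begin{theorem}[{\cite[Theorem~7.8]{HK}}]\label{thm.HK}
If $D$ represents a link $L$ with $\mu$ components, then $\LG(L)=(-1)^{\mu-1}\BE[P\tP]$ for every choice of $\hate$.
\end{theorem}

We also use some standard properties \cite{DWKL,Ishii06}. The polynomial $\LG$ is $1$ on the unknot, $0$ on split links and $-rs$ on the positive Hopf link, and it is multiplicative under connected sum.

\subsection{The tractable cases}
The Alexander polynomial is a determinant of linear size, so \eqref{eq.classical} proves the first half of Theorem~\ref{thm.main}.

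\begin{proof}[Proof of Theorem~\ref{thm.jets}\,\textup{(i)}]
We may assume that the diagram is connected and has a crossing. At the crossing $j$, the map $\BE$ is the operator $1+(1-q^{\ve_j})\partial_{x_j}\partial_{y_j}$ followed by the substitution $x_j=t_0^{\ve_j}$, $y_j=t_1^{\ve_j}$. Hence, as in \cite[Corollary~5.8]{HK},
\[
\BE[P\tP]=\sum_{S\subseteq\{1,\dots,c\}}\ \prod_{j\in S}(1-q^{\ve_j})\cdot(\partial_x^SP)(t_0^{\ve})\,(\partial_y^S\tP)(t_1^{\ve}).
\]
Modulo $(1-q)^{k+1}$ only the $O(c^k)$ sets with $|S|\le k$ contribute. Each derivative is zero or is a determinant in one variable, obtained by differentiating the rows, or the columns, which belong to $S$.
\end{proof}

\section{Computations on a band}\label{sec.band}

\subsection{Five tangles}
Let $\tI$ be the tangle formed by the two sides of a vertical band: a strand $A$ which runs upwards on the right, and a strand $B$ which runs downwards on the left. A \emph{site} of a link is a ball in which the link is identified with $\tI$. We replace $\tI$ by the following tangles:
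\begin{itemize}
\item $\tE$, in which the band is cut across, so that the incoming end of each strand is joined to the outgoing end of the other;
\item $\tT^n$, in which the band has $n$ full twists, the two crossings of $\tT=\tT^1$ being positive;
\item $\tM$, in which a small oriented circle $C$, called a \emph{meridian}, surrounds the band.
\end{itemize}
Turning the ball upside down exchanges $A$ and $B$, reverses the meridian, and preserves $\tI$, $\tE$ and $\tT^n$. The orientation of the meridian will therefore play no role.

Number the edges of $A$, $B$ and $C$ along their orientations, so that $A_0,B_0$ enter the ball and $A_2,B_2$ leave it. The data $(o_j,u_j,o'_j,u'_j;\ve_j)$ of the crossings $j=1,2,\dots$ are
\begin{equation}\label{eq.data}
\begin{array}{rll}
\tT:&(A_0,B_1,A_1,B_2;+),&(B_0,A_1,B_1,A_2;+);\\[2pt]
\tT^{-1}:&(B_1,A_0,B_2,A_1;-),&(A_1,B_0,A_2,B_1;-);\\[2pt]
\tM:&(C_0,A_0,C_1,A_1;-),&(C_1,B_1,C_2,B_2;+),\\
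&(B_0,C_2,B_1,C_3;+),&(A_1,C_3,A_2,C_0;-).
\end{array}
\end{equation}

\subsection{The matrix of a tangle}
Let $\tX$ be one of $\tI,\tE,\tT,\tT^{-1},\tM$. Let $\d$ and $\tilde\d$ be the principal minors of $1-T^a$ and $1-T^b$ on the interior edges of $\tX$. They are non-zero, as \eqref{eq.vectors} below shows. Eliminating the interior edges from \eqref{eq.a} and from \eqref{eq.b} gives, respectively,
\[
\begin{aligned}A_2&=(1-\a)A_0+\a B_0,\\ B_2&=\b A_0+(1-\b)B_0,\end{aligned}
\qquad\text{and}\qquad
\begin{aligned}A_0&=(1-\tilde\a)A_2+\tilde\a B_2,\\ B_0&=\tilde\b A_2+(1-\tilde\b)B_2.\end{aligned}
\]
The coefficients add up to $1$ here because they do so in \eqref{eq.a} and \eqref{eq.b}. For $\tI$ and $\tE$ we regard each strand as two edges separated at a point. Then $\d=\tilde\d=1$, and $\a,\b,\tilde\a,\tilde\b$ are all $0$ for $\tI$ and all $1$ for $\tE$. Put
\[
p=(\d,\d\a,\d\b),\qquad \tilde p=(\tilde\d,\tilde\d\tilde\a,\tilde\d\tilde\b),\qquad
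m(\tX)=\bigl(\BE[p_k\tilde p_l]\bigr)_{0\le k,l\le2}.
\]

\begin{lemma}\label{lem.local}
Let $L$ be a link with a site, and let $L[\tX]$ be the link with $\tX$ in this site. There are Laurent polynomials $w_{kl}$, independent of $\tX$, such that
\[
\LG(L[\tX])=\sigma(\tX)\sum_{k,l}w_{kl}\,m(\tX)_{kl},
\]
where $\sigma(\tX)=1$ for $\tX=\tI,\tT,\tT^{-1}$ and $\sigma(\tX)=-1$ for $\tX=\tE,\tM$.
\end{lemma}
\begin{proof}
After Reidemeister moves outside the site, we may assume that the outer part of the diagram is connected, that each of the four ends of the site runs into a crossing there, and that it contains a whole edge $\hate$. Then Theorem~\ref{thm.HK} applies to all five diagrams. Separating an edge into two, as we did for $\tI$ and $\tE$, does not change $P$ or $\tP$.

Take the Schur complement with respect to the interior edges. This gives $P=\d\det N$, where $N$ depends on $\tX$ only through its rows $A_2$ and $B_2$. More precisely, $N$ differs from the corresponding matrix for $\tI$ by
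\[
-(\a\,e_{A_2}-\b\,e_{B_2})(e_{B_0}-e_{A_0})^{\top},
\]
which has rank at most one. Hence $\det N$ is an affine function of $(\a,\b)$, and $P=\sum_kp_kP_k$. The polynomials $P_k$ do not depend on $\tX$, involve only the outer crossings, and have degree at most one in each variable. Working with columns, we find in the same way that $\tP=\sum_l\tilde p_l\tP_l$.

Since $\BE$ is multiplicative over distinct crossings, $\BE[P\tP]=\sum_{k,l}m(\tX)_{kl}\,\BE[P_k\tP_l]$. Finally, $\tT^{\pm1}$ preserves the number of components, while $\tE$ and $\tM$ change it by one.
\end{proof}

Solving \eqref{eq.a} and \eqref{eq.b} for the data \eqref{eq.data} gives
\begin{equation}\label{eq.vectors}
\begin{array}{lll}
&p&\tilde p\\[2pt]
\tT&(1,\ \xi_2,\ \xi_1)&(1,\ \eta_1,\ \eta_2)\\
\tT^{-1}&(1-\xi_1\xi_2,\ \xi_1x_2,\ x_1\xi_2)&(1-\eta_1\eta_2,\ y_1\eta_2,\ \eta_1y_2)\\
\tM&(\xi_3x_4+x_1\xi_4,\ \xi_1\xi_3x_4,\ x_1\xi_2\xi_4)&(y_1\eta_2+\eta_1y_4,\ y_1\eta_2\eta_4,\ \eta_1\eta_3y_4).
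\end{array}
\end{equation}
For instance, for $\tM$ the equations \eqref{eq.a} say that $C_2=C_1=C_0$ and $B_1=B_0$, and that
\begin{gather*}
A_2=A_1=x_1A_0+\xi_1C_0,\qquad B_2=x_2B_0+\xi_2C_0,\\
C_0=x_4(x_3C_0+\xi_3B_0)+\xi_4A_1 .
\end{gather*}
Thus $\d=1-x_3x_4-\xi_1\xi_4=\xi_3x_4+x_1\xi_4$ and $\d\,C_0=x_1\xi_4A_0+\xi_3x_4B_0$.

Now we apply \eqref{eq.table}. The matrix $m(\tI)$ is $\mathrm{diag}(1,0,0)$, all entries of $m(\tE)$ are $1$, and
\[
m(\tT)=\begin{pmatrix}1&s&s\\ r&rs&r+s\\ r&r+s&rs\end{pmatrix},\qquad
m(\tT^{-1})=\begin{pmatrix}1+2\br\bs&\bs+\br\bs&\bs+\br\bs\\ \br+\br\bs&\br\bs&\br+\bs\\ \br+\br\bs&\br+\bs&\br\bs\end{pmatrix},
\]
\[
m(\tM)=\begin{pmatrix}
2\br\bs+r\bs+\br s& r\br\bs+s(\br+\bs)& s\br\bs+\bs(r+s)\\
s\br\bs+r(\br+\bs)& rs\br\bs&(r+s)(\br+\bs)\\
r\br\bs+\br(r+s)&(r+s)(\br+\bs)& rs\br\bs
\end{pmatrix}.
\]

\subsection{Two relations}
We evaluate $\LG$ on formal linear combinations of tangles by linearity, and by multilinearity when there are several sites. An identity between such combinations means that the two sides have the same value in every site of every link.

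\begin{proposition}\label{prop.relations}
\begin{align}
\tT+q\,\tT^{-1}&=(1+q)\,\tI-2rs\,\tE,\label{eq.twist}\\
\tM&=(1-q^{-1})(\tI-\tT)+\br\bs(r+s)\,\tE.\label{eq.meridian}
\end{align}
\end{proposition}
\begin{proof}
The identities listed in the conventions give, entry by entry,
\begin{align*}
m(\tT)+q\,m(\tT^{-1})&=(1+q)\,m(\tI)+2rs\,m(\tE),\\
m(\tM)&=(\br+\bs-\br\bs)\bigl(m(\tT)-m(\tI)\bigr)+\br\bs(r+s)\,m(\tE).
\end{align*}
For example, the entry $(1,1)$ on the right of the second line is
\[
\br\bs\bigl(r(s-1)+s(r-1)-rs+r+s\bigr)=rs\br\bs .
\]
Now apply Lemma~\ref{lem.local}, with its signs $\sigma$.
\end{proof}

\begin{remark}
Relation \eqref{eq.twist} is due to Ishii \cite{Ishii04}. His skein theory of algebraic tangles could also be used to derive \eqref{eq.meridian}.
\end{remark}

\begin{example}[twist knots]
There is a site of the unknot for which $\tT$, $\tT^{-1}$ and $\tE$ give the positive trefoil, the figure-eight knot and the positive Hopf link. With $\LG(3_1)=1-(t_0+t_1)rs$, relation \eqref{eq.twist} gives $\LG(4_1)=1+q^{-1}rs(t_0+t_1+2rs)$. This agrees with the value in \cite[Section~5]{HK}.
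\end{example}

\subsection{An annulus with meridians}

\begin{proposition}\label{prop.kappa}
For $n\ge2$ and any orientations of the meridians, $\LG(\Lambda_n)=\kappa_n$, as in \eqref{eq.kappa}.
\end{proposition}
\begin{proof}
Let $h_{n,j}$ be the value of $\LG$ on the boundary of an unknotted annulus with $j$ full twists, together with $n$ meridians. Put $f_j=h_{0,j}$, so that $f_0=0$ and $f_1=-rs$. For any sequence $g$ write $(\nabla g)_j=g_j-g_{j+1}$.

Cutting the bare annulus gives the unknot. So \eqref{eq.twist} reads $(\nabla f)_{j+1}=q(\nabla f)_j+2rs$. Since $(\nabla f)_0=rs$, we obtain
\[
(\nabla^2f)_j=-q^j(1+q)rs,\qquad (\nabla^nf)_0=-(1-q)^{n-2}(1+q)rs .
\]
Next, \eqref{eq.meridian} gives $h_{1,j}=(1-q^{-1})(\nabla f)_j+\br\bs(r+s)$. If $n\ge2$ and one meridian is replaced by $\tE$, the remaining meridians slide off and the link is split. Hence $h_{n,j}=(1-q^{-1})(\nabla h_{n-1,\cdot})_j$ for $n\ge2$. The operator $\nabla$ kills the constant $\br\bs(r+s)$, and therefore $h_{n,0}=(1-q^{-1})^n(\nabla^nf)_0=\kappa_n$.
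\end{proof}

\begin{remark}
As a check, the same computation gives $h_{1,0}=rs\br\bs$, which is the value of the connected sum of a positive and a negative Hopf link. Note also that one band move turns $\Lambda_n$ into the unlink with $n+1$ components. A band move changes the Alexander nullity by at most one, so $\Delta_{\Lambda_n}=0$ for $n\ge2$. Thus the product of the two uncoupled determinants vanishes, and $\kappa_n$ is entirely due to the coupling.
\end{remark}

\section{Interpolation}\label{sec.interpolation}

In this section and the next one, $\LG$ is evaluated in a ring $R$, in one of two settings.
\begin{enumerate}
\item[(a)] $R=F$, at an algebraic point where \eqref{eq.curves} fails.
\item[(b)] $R=\BQ(t_0)[\epsilon]/(\epsilon^2)$, where $t_0\notin\{0,1,-1\}$ is algebraic and $t_1=-t_0^{-1}(1+\epsilon)$.
\end{enumerate}
In both settings $r$, $s$ and $1-q$ are units of $R$. Put
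\[
\gamma=\frac{-2rs}{1-q}\in R^\times,\qquad \Pi=\frac{\tT-\tI-\gamma\tE}{q-1}.
\]

\subsection{Cutting bands by twisting them}
Cutting a band undoes its twists. So \eqref{eq.twist} gives $\tT^{n+1}-(1+q)\tT^n+q\tT^{n-1}=-2rs\,\tE$ for all $n\in\BZ$. It follows that
\begin{equation}\label{eq.power}
\tT^n=\tI+(q^n-1)\,\Pi+\gamma n\,\tE,
\end{equation}
since both sides satisfy this recursion and they agree for $n=0,1$. The last term grows with $n$ even when $q$ is a root of unity. This is why there are no isolated exceptions in Theorem~\ref{thm.main}.

Let $L$ be a link with $m$ disjoint sites, carrying signs $\theta_1,\dots,\theta_m\in\{\pm1\}$. Unless stated otherwise all signs are $+1$. Let $L(n)$ be the link with $\tT^{\theta_in}$ in the $i$-th site. For $S\subseteq\{1,\dots,m\}$, let $L_S$ be the link with $\tI$ in the sites of $S$ and $\tE$ in the others. Put
\[
Z_L(z)=\sum_{S}\ \prod_{i\notin S}(\theta_iz)\cdot\LG(L_S)\in R[z].
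\]

\begin{lemma}\label{lem.interpolation}
For every $m\ge1$ there are $N=O(m^2)$ and $\lambda_1,\dots,\lambda_N\in R[z]$, computable in time polynomial in $m$, such that for every link with $m$ signed sites
\[
Z_L(z)=\sum_{n=1}^N\lambda_n(z)\,\LG(L(n)).
\]
\end{lemma}
\begin{proof}
Let $\Psi(Y,z)$ be the value of $\LG$ with $\tI+(Y^{\theta_i}-1)\Pi+\theta_iz\,\tE$ in the $i$-th site. It is a linear combination of the monomials $Y^az^b$ with $|a|\le m$ and $0\le b\le m$. We have $\Psi(1,z)=Z_L(z)$, and $\LG(L(n))=\Psi(q^n,\gamma n)$ by \eqref{eq.power}.

\smallskip\emph{Setting \textup{(a)}, $q$ not a root of unity.} Put $N=(2m+1)(m+1)$. The $N$ sequences $n\mapsto q^{an}(\gamma n)^b$ form a basis of the solutions of the linear recurrence with characteristic polynomial $\prod_{|a|\le m}(X-q^a)^{m+1}$. A solution is determined by its values at $n=1,\dots,N$. So the coefficients of $\Psi$ are obtained from these values by inverting an $N\times N$ matrix over $F$, whose entries have polynomial size.

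\smallskip\emph{Setting \textup{(a)}, $q$ of finite order $d$.} For $n=d,2d,\dots,(m+1)d$ we have $\LG(L(n))=Z_L(\gamma n)$, and Lagrange interpolation applies.

\smallskip\emph{Setting \textup{(b)}.} Modulo $\epsilon$ we have $q=-1$ and $\gamma=t_0-t_0^{-1}$, and $\LG$ is $\Delta(t_0^2)$ by \eqref{eq.classical}. The Conway skein relation at a crossing of $\tT$ then says that $\tT-\tI=\gamma\tE$ modulo $\epsilon$. Hence every term with $\Pi$ in some site has its value in $\epsilon R$. For even $n$ we also have $q^{\pm n}-1\in\epsilon R$, so all these terms drop out of $\Psi(q^n,\gamma n)$. Thus $\LG(L(n))=Z_L(\gamma n)$ for even $n$. The differences of these nodes are units of $R$, so Lagrange interpolation applies again.
\end{proof}

\subsection{From links to alternating knots}

\begin{proposition}\label{prop.alternating}
In settings \textup{(a)} and \textup{(b)}, the evaluation of $\LG$ on link diagrams reduces in polynomial time to its evaluation on alternating knot diagrams.
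\end{proposition}
\begin{proof}
\emph{Step 1: knots.} Let $L$ have $\mu\ge2$ components. Attach $\mu-1$ disjoint bands, compatible with the orientation, which join the components into a knot $K$ with a diagram of polynomial size. Put a site on each band. Every $K(n)$ is a knot, and $K_\emptyset=L$. So $\LG(L)$ is the coefficient of $z^{\mu-1}$ in $Z_K(z)$, which Lemma~\ref{lem.interpolation} computes.

\smallskip\emph{Step 2: alternating diagrams.} Given a knot diagram $K$, choose a set of crossings whose switching makes it alternating. At each of them put a site in a corner bounded by one incoming and one outgoing edge. Give this site the sign opposite to that of the crossing.

For $n\ge1$, one Reidemeister move of type II at each site turns $K(n)$ into the diagram in which each chosen crossing is replaced by a twist of $2n-1$ crossings of the opposite sign. Such a twist is alternating, and its four ends pass over and under like those of the switched crossing. So the new diagram is alternating. Lemma~\ref{lem.interpolation} now computes $\LG(K)=Z_K(0)$.
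\end{proof}

\section{Hamiltonian cycles}\label{sec.hamilton}

\subsection{The link of a plane digraph}
We reduce from the following problem.

\begin{theorem}[{\cite{MIT}}]\label{thm.MIT}
Counting the directed Hamiltonian cycles of a planar digraph in which every vertex meets at most three arcs is $\sP$-hard.
\end{theorem}

Let $G$ be such a digraph, drawn in the plane, with $n\ge2$ vertices and $m\ge n$ arcs. Because the degrees are at most three, the incoming arcs are consecutive around each vertex, and so are the outgoing arcs. Hence we can thicken $G$ to a surface $\Sigma$ in the plane as follows. Each vertex becomes a rectangle and each arc becomes a band. The incoming bands are attached to one end of the rectangle, and the outgoing bands to the opposite end.

Let $L$ be the oriented boundary of $\Sigma$, together with one meridian around the middle of each rectangle. Put a site on the band of each arc. The link $L$ has a diagram with $4n$ crossings.

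\begin{proposition}\label{prop.hamilton}
The polynomial $Z_L(z)$ has degree at most $m-n$. Its coefficient of $z^{m-n}$ is $\kappa_n$ times the number of directed Hamiltonian cycles of $G$.
\end{proposition}
\begin{proof}
Let $S$ be a set of arcs with $\LG(L_S)\ne0$. Suppose that some vertex has no incoming arc in $S$, or no outgoing arc in $S$. Then all the bands at one end of its rectangle are cut. Its meridian slides off over that end, so $L_S$ is split, a contradiction.

Hence $|S|\ge n$, and if $|S|=n$ then $S$ is a union of disjoint directed cycles which covers the vertices. If there is more than one cycle, the diagram of $L_S$ is disconnected and $\LG(L_S)=0$. If $S$ is a Hamiltonian cycle, then after retracting the cut bands we see a flat annulus with $n$ meridians. So $L_S=\Lambda_n$, and Proposition~\ref{prop.kappa} applies.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm.main} and~\ref{thm.jets}}

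\begin{proof}[Proof of Theorem~\ref{thm.main}]
The first half was proved in Section~\ref{sec.formula}. Suppose that \eqref{eq.curves} fails, so that we are in setting (a) and $\kappa_n\ne0$. By Proposition~\ref{prop.alternating}, an oracle for alternating knot diagrams evaluates $\LG$ on all link diagrams in polynomial time. By Lemma~\ref{lem.interpolation} it computes $Z_L(z)$ for the link $L$ of a digraph $G$. Dividing the coefficient of $z^{m-n}$ by $\kappa_n$ gives the number of Hamiltonian cycles of $G$. We conclude by Theorem~\ref{thm.MIT}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.jets}\,\textup{(ii)}]
In setting (b), the value of $\LG$ on a link $L$ is
\[
\Delta_L(t_0^2)-\epsilon\,t_0^{-1}\,\frac{\partial\LG}{\partial t_1}(L;t_0,-t_0^{-1}).
\]
The first term takes polynomial time, so an oracle for the derivative evaluates $\LG$ in $R$. As before, it then computes $\kappa_n$ times the number of Hamiltonian cycles of $G$. Now $1+q=-\epsilon$, and the other factors in \eqref{eq.kappa} are units. Thus $\kappa_n$ is a non-zero multiple of $\epsilon$, and we can read off this number.
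\end{proof}

\section{Perfect matchings}\label{sec.matchings}

For Theorem~\ref{thm.eth} we need a reduction in which the number of sites is only about the square root of the number of crossings. We work in setting (a).

\subsection{The link of a graph}
Let $G$ be a simple graph with vertices $1,\dots,2k$ and edges $1,\dots,m$, where $m\ge k$. For $v=0,1,\dots,2k$, let $U_v$ be the boundary of the vertical rectangle $\{v\}\times[0,2]\times[0,m+1]$ in $\mathbb R^3$.

Suppose that the edge $i$ joins $v$ to $w$, with $v<w$. In the horizontal plane at height $i$, take the polygonal path through
\[
(v,0),\quad(v,-1),\quad(w,-1),\quad(w,0).
\]
Let $N_i$ be a thin flat annulus which follows the boundary of a small neighborhood of this path. It crosses the rectangles of $v$ and $w$ once each, and it meets no other rectangle. Join the outer boundary of $N_i$ to $U_0$ by a band compatible with the orientations. We choose this band close to the plane of $N_i$, running from the point $(0,0)$ to the corner $(v,-1)$ through the region where the second coordinate is negative.

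Let $L$ be the resulting link, and put one site on each annulus. A projection nearly parallel to the second axis gives a diagram with $O(km)$ crossings.

\begin{proposition}\label{prop.matchings}
The polynomial $Z_L(z)$ has degree at most $m-k$. Its coefficient of $z^{m-k}$ is $\kappa_2^{\,k}$ times the number of perfect matchings of $G$.
\end{proposition}
\begin{proof}
A cut annulus is a disc attached to $U_0$ by a band, and it retracts into $U_0$. So if a vertex $v$ is not covered by $S$, then $U_v$ splits off from $L_S$. Hence $\LG(L_S)=0$ unless $|S|\ge k$, and a non-zero term with $|S|=k$ must come from a perfect matching.

Let $S$ be a perfect matching. After the retractions, the rectangle of each vertex meets exactly one annulus, in one arc. Shrink each $U_v$, $v\ge1$, inside its rectangle to a small meridian of that annulus. The $k$ annuli with their meridians now lie in disjoint horizontal slabs, and each is joined to the unknot $U_0$ by a single band. So $L_S$ is a connected sum of $k$ copies of $\Lambda_2$, and $\LG(L_S)=\kappa_2^{\,k}$.
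\end{proof}

\begin{remark}
For a bipartite graph, the number of perfect matchings is a permanent. Together with Valiant's theorem \cite{Valiant}, Proposition~\ref{prop.matchings} therefore gives a second proof of Theorem~\ref{thm.main}, independent of Theorem~\ref{thm.MIT}.
\end{remark}

\subsection{Proof of Theorem~\ref{thm.eth}}
Curticapean \cite{Curticapean} proved that, under the counting exponential time hypothesis, the perfect matchings of graphs with $2k$ vertices and $m=O(k)$ edges cannot be counted in time $2^{o(k)}$. We also borrow his device of interpolating block by block.

Let $G$ be such a graph and let $L$ be its link. Divide the $m$ sites into $b=O(\sqrt m)$ blocks, each with at most $\lceil\sqrt m\,\rceil$ sites. The coefficients in Lemma~\ref{lem.interpolation} do not depend on the link, so we may apply the lemma to one block after another, with $N=O(m)$ each time. This writes $Z_L(z)$ as an explicit linear combination of
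\[
O(m)^{b}=2^{O(\sqrt m\log m)}=2^{o(k)}
\]
values of $\LG$. In each of the links which occur, every site carries $O(m)$ full twists. Each diagram therefore has $O(km)+O(m^2)=O(k^2)$ crossings.

An algorithm for $\LG$ running in time $2^{o(\sqrt c)}$ would thus compute $Z_L(z)$ in time $2^{o(k)}$. Since $\kappa_2\ne0$, by Proposition~\ref{prop.matchings} it would count the perfect matchings of $G$ in that time, which is impossible. \qed

\section*{Tool Use}
This paper was written by an AI system. The computations were done by hand and have not been checked by computer.

\end{document}
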